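# On Automorphisms of the Universe in Univalent Foundations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-equivalences of a type universe in constructive univalent foundations. Excluded middle yields nontrivial ones. Booij, Escardó, Lumsdaine and Shulman derived classical principles from automorphisms that move the empty type, and left the general case open. Our first main result is that no nontrivial automorphism can be constructed: there is a model in which $\mathcal U\simeq\mathcal U$ is contractible for every universe $\mathcal U$. The same holds for the type of $n$-types, and the model validates propositional resizing and weak excluded middle. Secondly, this unprovability is not explained by any of the usual forms of excluded middle: there is a model in which weak excluded middle is false and every universe has an involution that moves a type. The first result rests on de Jong and Escardó's method of recovering a proposition from the supremum of a family that it indexes.

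## 1. Introduction

We study automorphisms of a type universe $\mathcal U$ in constructive univalent foundations. By an automorphism we mean any equivalence $f:\mathcal U\simeq\mathcal U$. It need not respect type formers or act on non-invertible functions. With excluded middle there are many automorphisms other than the identity. For example, one can exchange $\mathbf 0$ and $\mathbf 1$ and fix all other types.

Booij, Escardó, Lumsdaine and Shulman [BELS18] proved partial converses. An automorphism that sends an inhabited type to $\mathbf 0$ implies excluded middle, and one that moves $\mathbf 0$ implies its double negation. They left open what follows from an arbitrary nontrivial automorphism, and remarked that they knew of no proof that parametricity rules one out. This leaves two questions, both of which have remained open as far as we know.

1. Can a nontrivial automorphism be constructed without classical axioms?
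2. Does a nontrivial automorphism imply excluded middle, or a weakening such as weak excluded middle or a double negation of either?

Our first main result (Theorem 4.9) answers the first question negatively. We give a model in which every universe is *rigid*, meaning that its type of automorphisms is contractible. Weak excluded middle and propositional resizing hold in this model, so they do not help to construct an automorphism.

Secondly, we answer the other question negatively as well (Theorem 5.7). We give a model that refutes weak excluded middle and has an involution $f$ of the universe with $f(A)\neq A$ for some type $A$.

The difficulty in the first result is that $\mathcal U$, viewed as a bare type, does not display the elements of its members. We recover them with an idea from de Jong and Escardó's work on small types [dJE23, Section 4]. Given $x\sqsubseteq y$ in a sufficiently complete poset and a proposition $Q$, they form the supremum $\Delta(Q)$ of the family consisting of $x$ and, if $Q$ holds, $y$. When $x$ is strictly below $y$, the equation $\Delta(Q)=y$ gives back $Q$. They use this to show that such posets are large.

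We run the same test in the type of all extensions of a partially defined type. It shows that automorphisms preserve the existence of sections of partial types, except where these are already total. In a suitable model the partial types include punctured cubical diagrams. An automorphism must then preserve connectivity, and hence contractibility. The elements of $A$ are the maps into $A$ from a contractible type, so the automorphism preserves the universal family. By univalence it is the identity.

### 1.1. Related work

The closest earlier work is [BELS18]. The exchange of two rigid types, which we adapt in Section 5, is used there under excluded middle. Automorphisms of the type of propositions are well understood through Higgs's involution theorem and Johnstone's analysis [Joh79], so we claim no novelty for that case of Theorem 4.9.

Extending partial types by sums and products is the basis of Escardó's proof that universes are injective [Esc21]; see also [dJE26]. Our Lemma 3.5 can also be approached through the fracture theorem for open and closed modalities [RSS20], but we prove it directly.

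The site of our first model is the one that Bernardy, Coquand and Moulin use for unary parametricity [BCM15]. The identification of bridges in the universe with relations, of which Lemma 4.4 is a form, is central there and in the work of Cavallo and Harper [CH21]. Such parametricity is known to determine polymorphic maps like those in $\Pi_{X:\mathcal U}(X\to X)$. An automorphism of $\mathcal U$ is harder to control, since it may send a predicate on $A$ to an unrelated predicate on $f(A)$. Our second model is an iterated gluing construction, in the spirit of [Shu15].

### 1.2. Organization

*Section 2*: The type theory and its models. *Section 3*: What an automorphism must preserve, proved inside type theory. *Section 4*: A model with rigid universes. *Section 5*: A model with nontrivial automorphisms that refutes weak excluded middle. *Section 6*: Conclusion and future work.

## 2. Foundations and Models

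Our type theory is intensional Martin-Löf type theory with $\Pi$, $\Sigma$, identity types, $+$, $\mathbf 0$, $\mathbf 1$, $\mathbb N$, function extensionality, a sequence of univalent universes and propositional truncations $\|-\|$. As in [dJE23], truncations need no judgemental computation rule. We write $P\vee Q$ for $\|P+Q\|$, and $\mathcal U^{\le n}$ for the type of $n$-types in $\mathcal U$. Other terminology follows [Uni13].

**Definition 2.1** (Nontriviality, rigidity). An automorphism $f:T\simeq T$ is *nontrivial* if $f\neq\mathrm{id}$, and it *moves* $t:T$ if $f(t)\neq t$. A type or space $T$ is *rigid* if $T\simeq T$ is contractible.

**Definition 2.2** (Weak excluded middle). *Weak excluded middle* is the statement that $\neg P\vee\neg\neg P$ holds for every proposition $P$.

Our metatheory is ZFC with arbitrarily large inaccessible cardinals. We write $\mathcal S$ for the $\infty$-category of spaces. A space is *$\kappa$-small* if it is equivalent to a CW complex with fewer than $\kappa$ cells. We rely on the following two results.

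**Theorem 2.3** ([Lur09, Theorem 6.1.6.8], [Shu19, Section 11]). *Let $\mathcal E$ be a Grothendieck $\infty$-topos.*

1. *For every sufficiently large inaccessible $\kappa$ there is an object $\mathcal U_\kappa$ such that $\mathrm{Map}(\Gamma,\mathcal U_\kappa)$ is, naturally in $\Gamma$, the space of relatively $\kappa$-compact morphisms into $\Gamma$.*
2. *Some presentation of $\mathcal E$ interprets Martin-Löf type theory with function extensionality and univalent universes. The universes are the $\mathcal U_\kappa$ for an increasing sequence of sufficiently large inaccessibles, and the type formers have their $\infty$-categorical meaning. Propositional resizing holds in this interpretation.*

Truncations are definable from resizing [dJE23, Section 3.1], and by their universal property they agree with the $(-1)$-truncations of $\mathcal E$. We call this interpretation *the model given by $\mathcal E$*. Our results also apply to any extension of the type theory that these models interpret.

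## 3. Extensions of Partial Types

This section takes place inside type theory. We fix a universe $\mathcal U$ and let $\mathcal T$ be either $\mathcal U$ or $\mathcal U^{\le n}$ with $n\ge-1$. We first express "$X$ implies $Q$" through a condition on types that is invariant under equivalence, and then apply it to automorphisms of $\mathcal T$.

### 3.1. Null and Separated Types

**Definition 3.1** (Nullity, separatedness; cf. [RSS20]). Let $Q$ be a proposition. A type $X$ is *$Q$-null* if the map $X\to(Q\to X)$ given by constant functions is an equivalence. It is *$Q$-separated* if all its identity types are $Q$-null.

Both conditions are invariant under equivalence.

**Lemma 3.2.** *Let $Q$ be a proposition and $Y$ a type family over $X$.*

1. *If there is a map $X\to Q$, then $\Pi_{x:X}Y(x)$ is $Q$-null.*
2. *If $X$ and every $Y(x)$ are $Q$-null, then so is $\Sigma_{x:X}Y(x)$.*

*Proof.* (1) We have $(Q\to\Pi_xY(x))\simeq\Pi_x(Q\to Y(x))$, and $Q$ is contractible once $x:X$ is given.

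(2) The constant map is the composite of the equivalences
$$\Sigma_{x}Y(x)\;\simeq\;\Sigma_{x}(Q\to Y(x))\;\simeq\;\Sigma_{g:Q\to X}\Pi_{q:Q}Y(g(q))\;\simeq\;\big(Q\to\Sigma_xY(x)\big).\qquad\square$$

### 3.2. Recovering a Proposition

**Definition 3.3** (Partial type, $\mathrm{Ext}(A)$). A *partial type* is a proposition $P:\mathcal U$ together with a family $A:P\to\mathcal T$. We write $\Pi A$ for $\Pi_{p:P}A(p)$. The type of *extensions* of $A$ is
$$\mathrm{Ext}(A):\equiv\Sigma_{X:\mathcal T}\,\Pi_{p:P}\,(X=A(p)).$$

By univalence, we may regard the second component of an extension as a family of equivalences $\alpha_p:X\simeq A(p)$.

**Definition 3.4** ($\Delta_A$). For a proposition $Q:\mathcal U$ implied by $P$, let $\Delta_A(Q):\mathrm{Ext}(A)$ be the type $\Pi A\times Q$ with the maps $(a,q)\mapsto a(p)$.

This type belongs to $\mathcal T$. The maps are equivalences, because $P$ and $Q$ are contractible once $p:P$ is given. As $Q$ grows from $P$ to $\mathbf 1$, the extension $\Delta_A(Q)$ runs from $\Sigma_{p:P}A(p)$ to $\Pi A$. It plays the role of the supremum $\Delta(Q)$ of [dJE23], and the next lemma is the counterpart of their retract lemmas.

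**Lemma 3.5.** *Let $A:P\to\mathcal T$ be a partial type and $Q:\mathcal U$ a proposition implied by $P$. The following are equivalent:*

1. *there is a map $\Pi A\to Q$;*
2. *the type $\mathrm{Ext}(A)$ is $Q$-separated.*

*Proof.* Assume (1), and let $(X,\alpha)$ and $(Y,\beta)$ be extensions. By univalence their identity type is equivalent to
$$\Sigma_{e:X\to Y}\Big(\Pi_{y:Y}\,\text{is-contr}(\mathrm{fib}_e(y))\Big)\times\Big(\Pi_{p:P}\,(\beta_p\circ e=\alpha_p)\Big).$$
Its three constituents are products indexed by $X$, $Y$ and $P$. The types $X$ and $Y$ map to $\Pi A$, via $\alpha$ and $\beta$, so all three index types map to $Q$. By Lemma 3.2 the identity type is $Q$-null.

Assume (2). If $Q$ holds, then $Q=\mathbf 1$, so $\Delta_A(Q)=\Delta_A(\mathbf 1)$. This identity type is $Q$-null, so $\Delta_A(Q)=\Delta_A(\mathbf 1)$ holds outright. Hence $\Pi A\times Q\simeq\Pi A$, which gives a map $\Pi A\to Q$. $\square$

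**Theorem 3.6.** *For every automorphism $f$ of $\mathcal T$ and every partial type $A:P\to\mathcal T$,*
$$P\vee\|\Pi A\|\iff P\vee\|\Pi(f\circ A)\|.$$

*Proof.* The map $(X,\alpha)\mapsto(f(X),\,p\mapsto\mathrm{ap}_f(\alpha_p))$ is an equivalence $\mathrm{Ext}(A)\simeq\mathrm{Ext}(f\circ A)$. Put $Q:\equiv P\vee\|\Pi A\|$. By Lemma 3.5, $\mathrm{Ext}(A)$ is $Q$-separated, and hence so is $\mathrm{Ext}(f\circ A)$. By the same lemma, $\Pi(f\circ A)$ implies $Q$. This proves the implication from right to left, and the other is symmetric. $\square$

**Example 3.7.** Suppose that $f(X)=\mathbf 0$ for an inhabited type $X$, and take $A$ constant at $X$. The left-hand side is true and the right-hand side is $P\vee\neg P$. This recovers the implication to excluded middle from [BELS18].

## 4. Rigidity of the Universe

Theorem 3.6 only speaks of inhabitedness. We first show that inhabitedness of limits of punctured cubes detects connectivity. We then describe a topos in which such cubes are partial types, and deduce that its universes are rigid.

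### 4.1. Punctured Cubes

By convention every space is $(-2)$-connected, the $(-1)$-connected spaces are the nonempty ones, and $S^{-1}$ is empty. A *null-homotopy* of $h:S^k\to M$ is a point of the fibre over $h$ of the constant map $M\to\mathrm{Map}(S^k,M)$. For $k\ge-1$, a $(k-1)$-connected space $M$ is $k$-connected if and only if every map $S^k\to M$ has a null-homotopy.

**Definition 4.1** (Cube, punctured cube). Let $N$ be a set with $m\ge1$ elements. Write $\mathcal P(N)$ for its poset of subsets and $\mathcal P^-(N)$ for its poset of proper subsets. An *$N$-cube* in an $\infty$-category is a contravariant functor on $\mathcal P(N)$, and a *punctured $N$-cube* is one on $\mathcal P^-(N)$.

For a proper subset $S$, let $K_S$ be the poset of all $T$ with $S\subsetneq T\subsetneq N$. Its nerve is the subdivided boundary of a simplex, so $|K_S|\simeq S^{m-|S|-2}$.

A punctured cube is a diagram on $K_\emptyset^{\mathrm{op}}$ together with a cocone. Hence, for an object $D$ of an $\infty$-category with a terminal object $1$, every map $h:S^{m-2}\to\mathrm{Map}(1,D)$ determines a punctured cube $\mathrm{cube}(h)$. Its value is $D$ at $\emptyset$ and $1$ elsewhere.

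**Lemma 4.2.** *Let $X$ be a punctured $N$-cube of spaces.*

1. *If $X(S)$ is $(m-|S|-2)$-connected for every $S$, then $\lim X$ is nonempty.*
2. *If $X=\mathrm{cube}(h)$, then $\lim X$ is the space of null-homotopies of $h$.*

*Proof.* Let $\mathcal A\subseteq\mathcal P^-(N)$ be upward closed, and let $S\notin\mathcal A$ be a proper subset with $K_S\subseteq\mathcal A$. The nerve of $\mathcal A\cup\{S\}$ arises from that of $\mathcal A$ by attaching a cone on $K_S$. Decomposing the limit accordingly gives
$$\lim\nolimits_{\mathcal A\cup\{S\}}X\;\simeq\;\lim\nolimits_{\mathcal A}X\times_{\mathrm{Map}(|K_S|,\,X(S))}X(S).$$
So each fibre of $\lim_{\mathcal A\cup\{S\}}X\to\lim_{\mathcal A}X$ is the space of null-homotopies of a map $S^{m-|S|-2}\to X(S)$.

For (1), start with $\mathcal A=\emptyset$ and add the proper subsets in order of decreasing size. At each step all fibres are nonempty. For (2), take $\mathcal A=K_\emptyset$ and $S=\emptyset$. Then $\lim_{\mathcal A}X$ is contractible and the map in question is $h$. $\square$

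### 4.2. Presheaves on Partial Injections

**Definition 4.3** ($\mathcal C$, $\mathcal E$). Let $\mathcal C$ be the category of finite sets and partial injections $d\rightharpoonup c$, and let $\mathcal E$ be the $\infty$-topos of presheaves of spaces on $\mathcal C$.

We identify a finite set with the presheaf it represents. For finite sets $c$ and $N$, let $\iota:c\to c\sqcup N$ be the inclusion. Let $\pi:c\sqcup N\rightharpoonup c$ be the identity on $c$ and undefined on $N$, so that $\pi\iota=\mathrm{id}$.

**Lemma 4.4.** *Write $i_S:S\to N$ for the inclusion of a subset. The functor*
$$\mathcal C/c\times\mathcal P(N)\to\mathcal C/(c\sqcup N),\qquad(u:d\rightharpoonup c,\;S)\mapsto(u\sqcup i_S:d\sqcup S\rightharpoonup c\sqcup N)$$
*is an equivalence, naturally in $c$.*

*Proof.* Given $v:e\rightharpoonup c\sqcup N$, let $S$ be the part of $N$ in the image of $v$. Splitting off $v^{-1}(S)\cong S$ from $e$ shows that the functor is essentially surjective.

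Now let $w:d\sqcup S\rightharpoonup d'\sqcup S'$ satisfy $(u'\sqcup i_{S'})\circ w=u\sqcup i_S$. Then $w$ sends each $s\in S$ to itself, so $S\subseteq S'$. It sends no element of $d$ into $S'$, because $u\sqcup i_S$ sends no element of $d$ into $N$. So $w$ is the disjoint union of the inclusion $S\subseteq S'$ and a unique $w_0$ with $u'w_0=u$. Thus the functor is fully faithful.

Naturality is the equation $(w\sqcup\mathrm{id})(u\sqcup i_S)=wu\sqcup i_S$. $\square$

Fix a universe $\mathcal U=\mathcal U_\kappa$ of $\mathcal E$, and let $\mathcal T$ be $\mathcal U$ or $\mathcal U^{\le n}$ as before. A *family over* $\Gamma\in\mathcal E$ is a presheaf on the category of elements of $\Gamma$ whose values are $\kappa$-small spaces, and are $n$-truncated if $\mathcal T=\mathcal U^{\le n}$. Since $\mathcal C$ is essentially countable, $\mathrm{Map}(\Gamma,\mathcal T)$ is the space of families over $\Gamma$.

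We write $\mathrm{Sec}(A)$ for the space of sections of a family $A$, that is, its limit. If $A$ is a family over a finite set $c$, then $\mathrm{Sec}(A)=A(\mathrm{id}_c)$. By Lemma 4.4, a family over $c\sqcup N$ is an $N$-cube of families over $c$, and its vertex at $\emptyset$ is its restriction along $\iota$.

**Definition 4.5** (Automorphism over $c$). Let $\mathcal T_c$ be the restriction of the presheaf $\mathcal T$ to $\mathcal C/c$. An *automorphism over $c$* is an automorphism of $\mathcal T_c$.

The space $\mathrm{Aut}(\mathcal T_c)$ is the value at $c$ of the presheaf interpreting $\mathcal T\simeq\mathcal T$. An automorphism $f$ over $c$ restricts along any $u:d\rightharpoonup c$ to an automorphism $u^*f$ over $d$. For every morphism $\Gamma\to c$, it acts on the space of families over $\Gamma$. We write this action as $A\mapsto fA$. It commutes with restriction of families.

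### 4.3. Preservation of Connectivity

**Lemma 4.6.** *Let $f$ be an automorphism over $d$, let $V$ be a sieve on $d$ not containing $\mathrm{id}_d$, and let $A$ be a family over $V$. Then $\mathrm{Sec}(A)$ is nonempty if and only if $\mathrm{Sec}(fA)$ is.*

*Proof.* In the slice over $d$, the sieve $V$ is a proposition and $A$ is a partial type defined on it. By Theorem 3.6, the sieves $V\vee\|\Pi A\|$ and $V\vee\|\Pi(fA)\|$ coincide. Joins and truncations of presheaves are computed pointwise, and $(\Pi A)(\mathrm{id}_d)=\mathrm{Sec}(A)$. Since $\mathrm{id}_d\notin V$, the first sieve contains $\mathrm{id}_d$ exactly when $\mathrm{Sec}(A)$ is nonempty. The same holds for the second sieve and $\mathrm{Sec}(fA)$. $\square$

**Proposition 4.7.** *Let $k\ge-2$. For every finite set $d$, every automorphism $f$ over $d$ and every family $A$ over $d$, if $\mathrm{Sec}(A)$ is $k$-connected, then so is $\mathrm{Sec}(fA)$.*

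*Proof.* We use induction on $k$, for all $d$, $f$ and $A$ at once. There is nothing to prove for $k=-2$. Let $k\ge-1$ and suppose that $\mathrm{Sec}(A)$ is $k$-connected. By the induction hypothesis $\mathrm{Sec}(fA)$ is $(k-1)$-connected. It remains to find a null-homotopy of an arbitrary map
$$h:S^k\to\mathrm{Sec}(fA)=\mathrm{Map}(1,fA).$$

Let $N$ have $m=k+2$ elements. Let $V$ be the sieve on $d\sqcup N$ of those maps whose image does not contain all of $N$. It does not contain the identity. Under Lemma 4.4 it corresponds to $\mathcal C/d\times\mathcal P^-(N)$, so a family $X$ over $V$ is a punctured $N$-cube of families over $d$. As $\mathrm{id}_d$ is terminal in $\mathcal C/d$, we have
$$\mathrm{Sec}(X)\simeq\lim\nolimits_{S\in\mathcal P^-(N)}X(S)(\mathrm{id}_d).\tag{$*$}$$
Moreover, $X(S)(\mathrm{id}_d)$ is the space of sections of the restriction of $X$ to $d\sqcup S$.

Let $Y$ be the family over $V$ given by $\mathrm{cube}(h)$, so that $Y(\emptyset)=fA$. By $(*)$ and Lemma 4.2(2), $\mathrm{Sec}(Y)$ is the space of null-homotopies of $h$. Put $g=\pi^*f$, an automorphism over $d\sqcup N$, and put $Z=g^{-1}Y$. We check that the spaces $Z(S)(\mathrm{id}_d)$ satisfy the hypothesis of Lemma 4.2(1).

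- Since $\iota^*g=f$, we have $Z(\emptyset)\simeq f^{-1}fA\simeq A$. So $Z(\emptyset)(\mathrm{id}_d)$ is $k$-connected, and $k=m-2$.
- Let $S$ be nonempty. The restriction of $Y$ to $d\sqcup S$ has a contractible space of sections. The restriction of $Z$ to $d\sqcup S$ is its image under an automorphism over $d\sqcup S$, namely the restriction of $g^{-1}$. By the induction hypothesis $Z(S)(\mathrm{id}_d)$ is $(k-1)$-connected, and $k-1\ge m-|S|-2$.

Hence $\mathrm{Sec}(Z)$ is nonempty. By Lemma 4.6, so is $\mathrm{Sec}(gZ)\simeq\mathrm{Sec}(Y)$. $\square$

A space that is $k$-connected for every $k$ is contractible. Applying the proposition to $f$ and to $f^{-1}$, we obtain the following.

**Corollary 4.8.** *For an automorphism $f$ over $d$ and a family $A$ over $d$, the space $\mathrm{Sec}(A)$ is contractible if and only if $\mathrm{Sec}(fA)$ is.*

### 4.4. The Rigidity Theorem

**Theorem 4.9.** *In the model given by $\mathcal E$, every universe $\mathcal U$ is rigid, and so is $\mathcal U^{\le n}$ for every $n\ge-1$. Weak excluded middle and propositional resizing hold in this model.*

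*Proof.* For rigidity we must show that $\mathrm{Aut}(\mathcal T_c)$ is contractible for every finite set $c$.

Define an endofunctor $L$ of $\mathcal C/c$ by sending $u:d\rightharpoonup c$ to $u\pi:d\sqcup1\rightharpoonup c$, and a morphism $w$ to $w\sqcup\mathrm{id}$. The inclusions $\iota:d\to d\sqcup1$ form a natural transformation $\mathrm{id}\to L$. Precomposition with $L$ is therefore an endofunctor $\partial$ of presheaves on $\mathcal C/c$, with a natural transformation $\varepsilon:\partial\to\mathrm{id}$. By functoriality, the projection
$$\mathrm{Aut}\big(\varepsilon:\partial\mathcal T_c\to\mathcal T_c\big)\longrightarrow\mathrm{Aut}(\mathcal T_c)$$
from the automorphisms of the arrow to those of its codomain has the section $f\mapsto(\partial f,f)$.

The value of $\partial\mathcal T_c$ at $u:d\rightharpoonup c$ is the space of families over $d\sqcup1$. By Lemma 4.4 this is, naturally in $d$, the space of maps $X\to A$ between families over $d$, and $\varepsilon$ returns $A$. Let $\mathcal T_c^\bullet\hookrightarrow\partial\mathcal T_c$ be the subobject of those maps for which $X$ is terminal. It classifies families with a section, so $\mathcal T^\bullet_c\to\mathcal T_c$ is the universal family $\Sigma_{A:\mathcal T}A\to\mathcal T$.

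**Claim.** *For every automorphism $f$ over $c$, the automorphism $\partial f$ restricts to an automorphism of $\mathcal T_c^\bullet$.*

*Proof of claim.* Let $B$ be a family over $d\sqcup1$, corresponding to $X\to A$. For $w:e\rightharpoonup d$ we have $X(w)=\mathrm{Sec}\big((w\sqcup\mathrm{id})^*B\big)$. So $B$ lies in $\mathcal T_c^\bullet$ exactly when all these spaces are contractible. The map $\partial f$ sends $B$ to $fB$, and $(w\sqcup\mathrm{id})^*(fB)\simeq f\big((w\sqcup\mathrm{id})^*B\big)$. By Corollary 4.8, applied over $e\sqcup1$, the family $B$ lies in $\mathcal T_c^\bullet$ if and only if $fB$ does. $\square$

Since $\mathcal T^\bullet_c\to\partial\mathcal T_c$ is a monomorphism, the automorphisms of the diagram $\mathcal T_c^\bullet\to\partial\mathcal T_c\to\mathcal T_c$ form a union of components of $\mathrm{Aut}(\varepsilon)$. By the claim, our section lands in these components. Forgetting the middle object, we obtain a section of
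$$\mathrm{Aut}\big(\mathcal T_c^\bullet\to\mathcal T_c\big)\longrightarrow\mathrm{Aut}(\mathcal T_c).$$
The domain of this map is the value at $c$ of
$$\Sigma_{f:\mathcal T\simeq\mathcal T}\,\Pi_{A:\mathcal T}\,(A\simeq f(A)).$$
By univalence and function extensionality, this type is equivalent to $\Sigma_f(\mathrm{id}=f)$, which is contractible. So $\mathrm{Aut}(\mathcal T_c)$ is a retract of a contractible space, and is contractible.

Resizing is part of Theorem 2.3. For weak excluded middle, let $V$ be a sieve on $c$. If $V$ is empty, then $\neg V$ is the maximal sieve. Otherwise, note that the empty set is initial in $\mathcal C$, so every nonempty sieve on $c$ contains $\emptyset\to c$. Hence $\neg V$ is empty and $\neg\neg V$ is the maximal sieve. $\square$

**Corollary 4.10.** *Univalent foundations does not prove that a universe has a nontrivial automorphism, even with propositional resizing and weak excluded middle. The same is true for the type of $n$-types in a universe.*

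## 5. Automorphisms without Excluded Middle

We now show that nontrivial automorphisms can exist while weak excluded middle is false. Classically, two rigid types can be exchanged. We glue copies of $\mathcal S$ along a functor that cannot distinguish two particular rigid spaces, so that the exchange survives the gluing.

### 5.1. Rigid Spaces with Equivalent Ultrapowers

**Lemma 5.1.** *There are inequivalent nonempty rigid spaces $B$ and $B'$ and a functor $F:\mathcal S\to\mathcal S$ such that:*

1. *$F$ preserves finite limits and finite coproducts;*
2. *for all sufficiently large inaccessible $\kappa$, it preserves $\kappa$-filtered colimits and maps with $\kappa$-small fibres;*
3. *$FB\simeq FB'$.*

*Proof.* The self-equivalences of $K(G,1)$ form a 1-type with $\pi_0=\mathrm{Out}(G)$ and $\pi_1=Z(G)$. The symmetric group of an infinite set has trivial centre and only inner automorphisms [DM96, Section 8.2], so its classifying space is rigid.

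The groups $\mathrm{Sym}(\beth_\alpha)$ for $\alpha<(2^{\aleph_0})^+$ have pairwise different cardinalities, and there are only $2^{\aleph_0}$ complete theories of groups. So two of them, $G$ and $G'$, are elementarily equivalent and not isomorphic. By the Keisler–Shelah theorem [She71], there is an ultrafilter $D$ on a set $I$ with $G^I/D\cong G'^I/D$. Put
$$B=K(G,1),\qquad B'=K(G',1),\qquad FX=\operatorname*{colim}_{J\in D}X^J.$$

This is a filtered colimit of powers, so $F$ preserves finite limits, and it preserves $\kappa$-filtered colimits for $\kappa>|I|$. Also $F\emptyset=\emptyset$. It follows that $FX\sqcup FY\to F(X\sqcup Y)$ is a monomorphism. It is surjective on components because $D$ is an ultrafilter. This proves (1).

Given $Y\to M$, the fibre of $FY\to FM$ over the point represented by $(x_i)_{i\in J}$ is the ultraproduct of the fibres $Y_{x_i}$. It is $\kappa$-small if they are and $\kappa>|I|$ is inaccessible. This proves (2). Finally, $FB\simeq K(G^I/D,1)\simeq K(G'^I/D,1)\simeq FB'$. $\square$

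### 5.2. A Topos Glued along a Tree

**Definition 5.2** ($\mathcal X$). Let $W$ be the set of finite binary words, and define $\Phi:\mathcal S^W\to\mathcal S^W$ by $(\Phi X)_s=FX_{s0}\times FX_{s1}$. Let $\mathcal X$ be the $\infty$-category of objects $X\in\mathcal S^W$ equipped with a map $X\to\Phi X$.

Since $F\emptyset=\emptyset$, if $X_s$ is nonempty then so are $X_{s0}$ and $X_{s1}$.

**Lemma 5.3.** *The $\infty$-category $\mathcal X$ is an $\infty$-topos, with colimits and finite limits computed componentwise. For sufficiently large inaccessible $\kappa$, a map $X\to\Gamma$ is relatively $\kappa$-compact if and only if every $X_s\to\Gamma_s$ has $\kappa$-small fibres.*

*Proof.* The functor $\Phi$ is accessible and left exact, and $\mathcal X$ is the lax equalizer of the identity and $\Phi$. By [NS18, Proposition II.1.5], $\mathcal X$ is presentable, and the forgetful functor to $\mathcal S^W$ is conservative and preserves colimits and finite limits. So $\mathcal X$ inherits the Giraud axioms [Lur09, Theorem 6.1.0.6].

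The functors $X\mapsto X_s$ have accessible right adjoints. So for large $\kappa$, the category $\mathcal X$ is $\kappa$-accessible and its $\kappa$-compact objects have $\kappa$-small components. Conversely, suppose that all $X_s$ are $\kappa$-small. Then $\mathrm{Map}(X,Y)$ is a countable limit of the spaces $\mathrm{Map}(X_s,Y_s)$ and $\mathrm{Map}(X_s,(\Phi Y)_s)$. It therefore preserves $\kappa$-filtered colimits in $Y$, and $X$ is $\kappa$-compact.

The relative statement follows, because pullbacks are componentwise and every point of $\Gamma_s$ lifts to some $\kappa$-compact object over $\Gamma$. $\square$

**Lemma 5.4.** *The negation of weak excluded middle holds in the model given by $\mathcal X$.*

*Proof.* Fix a word $s$. Let $P$ be the subterminal object that is nonempty exactly at the words extending $s0$, and let $P'$ be the analogous object for $s1$. They are disjoint, so $P'\le\neg P$.

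Now $\neg P$ is empty at $s0$, being disjoint from $P$, and $\neg\neg P$ is empty at $s1$, being disjoint from $P'$. Hence both are empty at $s$, and so is their join. Weak excluded middle implies this join, so it is empty at $s$. As $s$ was arbitrary, it is interpreted by the initial object. $\square$

### 5.3. The Involution

Fix a sufficiently large inaccessible $\kappa$. Call a map of spaces *small* if its fibres are $\kappa$-small, and a map in $\mathcal X$ small if all its components are. Let $\mathcal V^\bullet\to\mathcal V$ be the universal small map of spaces.

Since $B$ and $B'$ are rigid, their components in $\mathcal V$ are contractible. So $\mathcal V\simeq\mathcal V_0\sqcup\{B\}\sqcup\{B'\}$. Let $\sigma$ be the involution of $\mathcal V$ that fixes $\mathcal V_0$ and exchanges the two points.

By Lemma 5.1(1), $F\mathcal V$ is the disjoint union of $F\mathcal V_0$ and two points. The spaces $F\mathcal V^\bullet$ and $F(\sigma^*\mathcal V^\bullet)$ agree over $F\mathcal V_0$. Over the two points, the first has fibres $FB$ and $FB'$, and the second has fibres $FB'$ and $FB$. Choose $e:FB\simeq FB'$. Then $\mathrm{id}$, $e$ and $e^{-1}$ define an equivalence
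$$\theta:F\mathcal V^\bullet\simeq F(\sigma^*\mathcal V^\bullet)\quad\text{over }F\mathcal V.$$

For a small map $Y\to M$ classified by $y:M\to\mathcal V$, let $Y^\sigma\to M$ be the map classified by $\sigma y$. Since $F$ is left exact, pulling $\theta$ back along $Fy$ gives an equivalence $\theta_Y:FY\simeq FY^\sigma$ over $FM$.

**Lemma 5.5.**

1. *The constructions $Y^\sigma$ and $\theta_Y$ commute with pullback along any map $M'\to M$.*
2. *There is an equivalence $(Y^\sigma)^\sigma\simeq Y$ over $M$ under which $\theta_{Y^\sigma}\circ\theta_Y$ is the identity over $FM$.*

*Proof.* Both constructions are defined by pullback from $\mathcal V$, which gives (1). So it suffices to check (2) for the universal map. There $\sigma\sigma=\mathrm{id}$, and on the three summands the composite is $\mathrm{id}$, $e^{-1}e$ and $ee^{-1}$. $\square$

An object $X$ of $\mathcal X/\Gamma$ amounts to spaces $X_s$ over $\Gamma_s$, together with structure maps over $\Gamma_s$
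$$X_s\to M_s(X),\qquad\text{where }M_s(X)=\Gamma_s\times_{(\Phi\Gamma)_s}(\Phi X)_s.$$
An equivalence between two such objects amounts to componentwise equivalences over the $\Gamma_s$, with one homotopy between the structure maps for each $s$. If $X\to\Gamma$ is small, then $M_s(X)\to\Gamma_s$ is small by Lemma 5.1(2). Hence $X_s\to M_s(X)$ is small too.

For small $X\to\Gamma$ we define $X^\sigma\to\Gamma$ as follows. Call a word *even* or *odd* according to its length.

- For odd $s$, put $X^\sigma_s=X_s$, as a space over $\Gamma_s$.
- For even $s$, the words $s0$ and $s1$ are odd, so $M_s(X^\sigma)=M_s(X)$. Define $X^\sigma_s\to M_s(X)$ by applying $(-)^\sigma$ to $X_s\to M_s(X)$.
- It remains to give the structure map for odd $s$. For $t\in\{s0,s1\}$ we have $\theta_{X_t}:FX_t\simeq FX^\sigma_t$ over $FM_t(X)$, and hence over $F\Gamma_t$. These equivalences induce $M_s(X)\simeq M_s(X^\sigma)$ over $\Gamma_s$. Compose the structure map of $X$ with this equivalence.

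**Lemma 5.6.** *If $X\to\Gamma$ is small, then so is $X^\sigma\to\Gamma$. There are equivalences $(X^\sigma)^\sigma\simeq X$ over $\Gamma$ and $(h^*X)^\sigma\simeq h^*(X^\sigma)$ over $\Gamma'$ for every $h:\Gamma'\to\Gamma$.*

*Proof.* The odd components are unchanged. Each even component is a composite $X_s^\sigma\to M_s(X)\to\Gamma_s$ of small maps. So $X^\sigma\to\Gamma$ is small.

For the first equivalence, take the identity at odd $s$ and the equivalence of Lemma 5.5(2) at even $s$. The latter lies over $M_s(X)$, so the even structure maps agree. At odd $s$, the structure map of $(X^\sigma)^\sigma$ is that of $X$ followed by the map induced by the composites $\theta\circ\theta$. By Lemma 5.5(2) this map is the identity.

For the second equivalence, left exactness of $F$ gives $M_s(h^*X)\simeq\Gamma'_s\times_{\Gamma_s}M_s(X)$. So the structure map of $h^*X$ at $s$ is a pullback of that of $X$. Lemma 5.5(1) now supplies the equivalences at even $s$ and the homotopies at odd $s$. $\square$

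**Theorem 5.7.** *In the model given by $\mathcal X$, weak excluded middle is false, and for every universe $\mathcal U$ there are $f:\mathcal U\simeq\mathcal U$ and $A:\mathcal U$ with $f\circ f=\mathrm{id}$ and $f(A)\neq A$.*

*Proof.* The first assertion is Lemma 5.4. Let $\mathcal U=\mathcal U_\kappa$. By Lemma 5.3 it classifies the small maps. Let $f:\mathcal U\to\mathcal U$ classify the result of applying $(-)^\sigma$ to the universal small map. By Lemma 5.6, if $x$ classifies $X$, then $f\circ x$ classifies $X^\sigma$. In particular $f\circ f$ classifies the universal map again. So $f\circ f=\mathrm{id}$, and $f$ is an equivalence.

Let $A_s$ be $B$ for even $s$ and a point for odd $s$. The structure maps are unique at even $s$, and are given by any point of $FB\times FB$ at odd $s$. Regard $A$ as an object over the terminal object. For even $s$, the space $M_s(A)$ is a point, so $A^\sigma_s\simeq B'$.

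Let $\Gamma$ interpret the type $f(A)=A$. Then $\Gamma\times A^\sigma\simeq\Gamma\times A$ over $\Gamma$. A point of $\Gamma_s$ with $s$ even would give $B'\simeq B$, so these components are empty. For odd $s$, the word $s0$ is even, so $\Gamma_s$ is empty as well. Hence $\Gamma$ is initial, which says that $f(A)\neq A$. $\square$

**Corollary 5.8.** *The existence of an automorphism of the universe that moves a type implies neither excluded middle, nor weak excluded middle, nor the double negation of either. This remains so in the presence of propositional resizing.*

## 6. Conclusion

Firstly, we have shown that univalent foundations is consistent with the rigidity of all universes, so that no nontrivial automorphism of a universe can be constructed. The internal ingredient is that the extensions of a partial type determine whether it has a section, unless it is already total. The model then turns this statement about inhabitedness into one about contractibility.

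Secondly, we have shown that the implications in [BELS18] from special automorphisms to classical principles do not extend to all nontrivial automorphisms. Together, the two models show that weak excluded middle and the existence of a nontrivial automorphism are independent of each other, although both follow from excluded middle.

Two further questions are not addressed here. Theorem 4.9 shows that no closed term of type $\mathcal U\simeq\mathcal U$ can be proved different from the identity, and one may ask whether every such term can be proved equal to it. Also, our proof uses cubes of every dimension together with Whitehead's theorem for spaces. It would be interesting to derive rigidity from a single parametricity axiom inside type theory.
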